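# Seceleanu's containment criterion without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seceleanu gave a matrix criterion, valid in characteristic different from 3, for the containment $I^{(3)}\subseteq I^2$ when $I$ is a three-generated ideal of points in $\mathbb P^2$. We give a short proof from textbook commutative algebra. It uses no local cohomology, local duality or Ext modules, and it quotes no theorem on Rees algebras. The same argument gives a criterion valid in every characteristic.

## 1. Introduction

Let $K$ be a field, $R=K[x,y,z]$ and $\mathfrak m=(x,y,z)$. Throughout, $I\subset R$ satisfies the following hypothesis.

**(H)** The ideal $I$ is unmixed of height two and is minimally generated by three forms $f_1,f_2,f_3$. For each minimal prime $\mathfrak p$ of $I$, the ideal $I_{\mathfrak p}$ is generated by two elements.

This holds for the ideal of any reduced set of points in $\mathbb P^2$ with three minimal generators, since then $I_{\mathfrak p}=\mathfrak pR_{\mathfrak p}$. The degrees of the $f_i$ need not be equal. The symbolic cube of $I$ is $I^{(3)}=\bigcap_{\mathfrak p}(I^3R_{\mathfrak p}\cap R)$, where $\mathfrak p$ runs over the minimal primes of $I$.

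By the Hilbert–Burch theorem [E, Theorem 20.15], the syzygies of $f=(f_1,f_2,f_3)$ have a homogeneous basis $P,Q\in R^3$, and $f$ is a nonzero constant multiple of the cross product $P\times Q$. Rescaling $f$ affects none of the statements below, so we assume $f=P\times Q$. Define the $12\times3$ matrix $Y$ by

$$
Y^{\mathsf T}=\left[\begin{array}{cccccccccccc}
P_1&P_2&P_3&0&0&0&-Q_1&-Q_2&-Q_3&0&0&0\\
0&P_1&0&P_2&P_3&0&0&-Q_1&0&-Q_2&-Q_3&0\\
0&0&P_1&0&P_2&P_3&0&0&-Q_1&0&-Q_2&-Q_3
\end{array}\right].
$$

**Theorem A** (Seceleanu [S, Proposition 2.3 and Theorem 3.3]). *The matrix $Y$ represents the last map in the minimal free resolution of $I^3$. If $\operatorname{char}K\ne3$, then*

$$
I^{(3)}\subseteq I^2\iff (f_1,f_2,f_3)^{\mathsf T}\in\operatorname{im}Y^{\mathsf T}.
$$

### Previous work

Seceleanu states the theorem for reduced points and generators of equal degree, and remarks that her proof also covers local complete intersections. That proof has three parts.

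1. A theorem on almost complete intersections is quoted to show that $I$ is of linear type. The resolutions of $I^2$ and $I^3$ are then extracted from that of the Rees algebra.
2. The containment is translated into the vanishing of a map of local cohomology modules. Graded local duality turns this into the vanishing of $\operatorname{Ext}^3_R(R/I^2,R)\to\operatorname{Ext}^3_R(R/I^3,R)$.
3. This map is computed by lifting $I^3\hookrightarrow I^2$ to the resolutions, using a derivation.

Grifo [G, §3] extended the method to other powers and to quasi-homogeneous ideals. She follows the same three steps, and obtains linear type from Huneke's theorem on $d$-sequences. Building on this, Grifo, Huneke and Mukundan [GHM, §5] use the criterion with the test vector $(0,0,f_3)^{\mathsf T}$, again in characteristic different from 3. I know of no earlier proof by a different route.

### What is new

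The main contribution is the proof of Theorem A in Section 2. Its key observation, Lemma 2, is that $I^{(3)}\subseteq I^2$ holds exactly when a certain map on the syzygies of $I^3$ lifts to a free module. One implication follows from the projectivity of the syzygies of $I^{(3)}$. The other is a short calculation with cross products. This removes part 2 above, and the lifting problem is then solved by inspection.

We keep Seceleanu's derivation and the resolution she uses. Lemma 1, which gives that resolution, is a known statement [S, §2]. We prove it directly in a few lines, in place of the theorem quoted in part 1.

The new proof also shows that the restriction on the characteristic disappears if one uses the test vector of [GHM]. To my knowledge, the characteristic 3 case of the following statement is new.

**Theorem B.** *In every characteristic, $I^{(3)}\subseteq I^2$ if and only if $(0,0,f_3)^{\mathsf T}\in\operatorname{im}Y^{\mathsf T}$.*

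### Prerequisites

Besides Hilbert–Burch and primary decomposition, we use three textbook facts.

**(U) Unmixedness** [E, Corollary 18.14]. In a polynomial ring over a field, every associated prime of a proper ideal generated by two coprime elements has height two.

**(P) Projectivity.** If $J\subset R$ is homogeneous and unmixed of height two, then every surjection from a free module onto $J$ has projective kernel. Indeed, $\operatorname{depth}R/J=1$, so $\operatorname{pd}J=1$ by the Auslander–Buchsbaum formula [E, Chapter 19].

**(K) Exactness of the Koszul complex** [E, Corollary 17.5]. Let $\xi=(x^k,y^k,z^k)$ with $k\ge1$, and let $g$ be a triple of elements of a free $R$-module $M$.

- If $\xi\cdot g=0$, then $g=\xi\times e$ for some triple $e$ of elements of $M$.
- If $\xi\times g=0$, then $g=\xi s$ for some $s\in M$.

## 2. Proof of Theorem A

Let $S=R[T_1,T_2,T_3]$, and let $S_n$ be the free $R$-module of forms of degree $n$ in $T=(T_1,T_2,T_3)$. The evaluation map $\varepsilon(\varphi)=\varphi(f)$ sends $S_n$ onto $I^n$. Let $Z_n\subset S_n$ be its kernel. Put

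$$
F=P\cdot T,\qquad G=Q\cdot T,\qquad \sigma(u,v)=Gu+Fv.
$$

Then $\varepsilon(F)=\varepsilon(G)=0$, and the triple product formula gives

$$
T\times f=T\times(P\times Q)=GP-FQ. \tag{1}
$$

**Lemma 1.** *The polynomials $F$ and $G$ are coprime, and $Z_n=\sigma(S_{n-1}\oplus S_{n-1})$ for all $n\geq1$.*

*Proof.* A common factor of the $P_i$ divides every $f_j$, so it is a unit. Hence $F$ is irreducible. It does not divide $G$, because $P\times Q\neq0$. Thus $F$ and $G$ are coprime.

It remains to show that each $\varphi\in Z_n$ lies in the ideal $(F,G)$. By (1), $f_iT_j\equiv f_jT_i$ modulo this ideal. Hence, for each $i$,

$$
f_i^n\,\varphi(T)=\varphi(f_iT)\equiv\varphi(T_if)=T_i^n\,\varphi(f)=0.
$$

If $\varphi\notin(F,G)$, then some associated prime $\mathfrak q$ of $(F,G)$ therefore contains $I$. So $\mathfrak q\supseteq\mathfrak pS$ for a minimal prime $\mathfrak p$ of $I$, and (U) forces $\mathfrak q=\mathfrak pS$. Since $F,G\in\mathfrak q$, all entries of $P$ and $Q$ lie in $\mathfrak p$. But $P$ and $Q$ generate the syzygies of $f$, so $I_{\mathfrak p}$ needs three generators. This contradicts (H). ∎

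In the bases $T_1,T_2,T_3$ of $S_1$ and $T_1^2,T_1T_2,T_1T_3,T_2^2,T_2T_3,T_3^2$ of $S_2$, the matrix $Y$ represents the map $\ell\mapsto(F\ell,-G\ell)$. By Lemma 1, the sequence

$$
0\longrightarrow S_1\xrightarrow{\ Y\ }S_2\oplus S_2\xrightarrow{\ \sigma\ }S_3\xrightarrow{\ \varepsilon\ }I^3\longrightarrow0 \tag{2}
$$

is exact. It is the minimal free resolution of $I^3$, because all $P_i$ and $Q_i$ lie in $\mathfrak m$. This proves the first assertion of Theorem A.

**Lemma 2.** *Let $\delta:S_3\to S_2$ be any $R$-linear map with $\varepsilon\delta=\varepsilon$. Then $I^{(3)}\subseteq I^2$ if and only if there is an $R$-linear map $\gamma:Z_3\to S_1\oplus S_1$ with $\sigma\gamma=\delta|_{Z_3}$.*

*Proof.* Suppose that $I^{(3)}\subseteq I^2$. Choose $s_1,\dots,s_t\in S_2$ such that the $\varepsilon(s_j)$ generate $I^{(3)}$. Extend $\delta$ to $\tilde\delta:S_3\oplus R^t\to S_2$ by sending the new basis vectors to the $s_j$. The image of $\varepsilon\tilde\delta$ is $I^{(3)}$, so its kernel $\tilde Z$ is projective by (P). Since

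$$
\tilde\delta(\tilde Z)\subseteq Z_2=\sigma(S_1\oplus S_1),
$$

the map $\tilde\delta|_{\tilde Z}$ lifts through $\sigma$. Restricting the lift to $Z_3\subseteq\tilde Z$ gives $\gamma$.

Conversely, suppose that $\gamma$ exists, and let $w\in I^{(3)}$. The only possible embedded prime of the homogeneous ideal $I^3$ is $\mathfrak m$. So for $\xi=(x^k,y^k,z^k)$ with $k$ large, there is a triple $c$ of elements of $S_3$ with $\varepsilon(c)=\xi w$. Here linear maps act on triples entrywise, so they commute with the operations $\xi\cdot{}$ and $\xi\times{}$.

The entries of $\xi\times c$ lie in $Z_3$, and

$$
\xi\cdot\gamma(\xi\times c)=\gamma\bigl(\xi\cdot(\xi\times c)\bigr)=0.
$$

By (K), $\gamma(\xi\times c)=\xi\times e$ for a triple $e$ of elements of $S_1\oplus S_1$. Applying $\sigma$ gives $\xi\times(\delta c-\sigma e)=0$. By (K) again, $\delta c-\sigma e=\xi s$ for some $s\in S_2$. Applying $\varepsilon$ gives $\xi w=\xi\,\varepsilon(s)$. Hence $w=\varepsilon(s)\in I^2$. ∎

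**End of the proof of Theorem A.** Following [S], take the derivation

$$
\delta=\tfrac13\sum_i f_i\,\frac{\partial}{\partial T_i},
$$

and put $\delta'(u,v)=(\delta u,\delta v)$ for $u,v\in S_2$. Euler's formula gives $\varepsilon\delta=\varepsilon$ on $S_3$. Since $\delta F=\delta G=0$, we have

$$
\delta\sigma=\sigma\delta'\qquad\text{and}\qquad \delta'(Y\ell)=\theta(\ell)\,(F,-G)\quad\text{for }\ell\in S_1, \tag{3}
$$

where $\theta:S_1\to R$ is the linear form $\theta(\ell)=\ell(f)/3$.

By (2), $\sigma$ identifies $\operatorname{coker}Y$ with $Z_3$. So giving a map $\gamma$ as in Lemma 2 is the same as giving a linear map $\Gamma:S_2\oplus S_2\to S_1\oplus S_1$ with

$$
\sigma\Gamma=\sigma\delta'\qquad\text{and}\qquad\Gamma Y=0.
$$

The kernel of $\sigma$ on $S_1\oplus S_1$ is free with basis $(F,-G)$. The first condition therefore says that $\Gamma=\delta'-\lambda\cdot(F,-G)$ for some linear form $\lambda:S_2\oplus S_2\to R$. By (3), the second then says that $\theta=\lambda Y$. Thus

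$$
I^{(3)}\subseteq I^2\iff\bigl(\theta(T_1),\theta(T_2),\theta(T_3)\bigr)^{\mathsf T}\in\operatorname{im}Y^{\mathsf T}. \tag{4}
$$

Since $\theta(T_i)=f_i/3$, Theorem A follows. ∎

## 3. Every characteristic

This section is not needed for Theorem A.

**Proof of Theorem B.** Lemmas 1 and 2 hold in every characteristic. The deduction of (4) used only that $\delta,\delta',\theta$ are $R$-linear maps satisfying $\varepsilon\delta=\varepsilon$ and (3). We construct such maps without dividing by 3.

Every form $u\in S$ of positive degree in $T$ can be written uniquely as

$$
u=T_1u_1+T_2u_2+T_3u_3\qquad\text{with } u_i\in R[T_1,\dots,T_i].
$$

Put $\bar u=T_1u_1+T_2u_2$. For $c\in S_3$, define $\delta c=f_1c_1+f_2c_2+f_3c_3$. Then $\varepsilon\delta=\varepsilon$. Multiplying out gives

$$
(Fu)_1=P_1T_1u_1,\qquad (Fu)_2=P_1T_1u_2+P_2\bar u,\qquad (Fu)_3=Fu_3+P_3\bar u, \tag{5}
$$

and the same formulas hold with $G,Q$ in place of $F,P$. Since $P\cdot f=Q\cdot f=0$, it follows that for $u,v\in S_2$,

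$$
\delta(Gu+Fv)=f_3(Gu_3+Fv_3)+(Q_1u+P_1v)_2\,(f_2T_1-f_1T_2).
$$

By (1), $f_2T_1-f_1T_2=GP_3-FQ_3$. So $\delta\sigma=\sigma\delta'$ holds with

$$
\delta'(u,v)=f_3\,(u_3,v_3)+(Q_1u+P_1v)_2\,(P_3,-Q_3).
$$

Now take $(u,v)=Y\ell=(F\ell,-G\ell)$. By (5),

$$
(u_3,v_3)=\ell_3\,(F,-G)+\bar\ell\,(P_3,-Q_3).
$$

By (1), $Q_1u+P_1v=(f_2T_3-f_3T_2)\ell$, so $(Q_1u+P_1v)_2=-f_3\bar\ell$. The terms involving $\bar\ell$ cancel, leaving

$$
\delta'(Y\ell)=f_3\ell_3\,(F,-G).
$$

Thus (3) holds with $\theta(\ell)=f_3\ell_3$, and (4) becomes Theorem B. ∎

**Example.** Suppose that $\operatorname{char}K\neq2$ and that $K$ contains $n\geq3$ distinct $n$-th roots of unity. The ideal of the Fermat configuration,

$$
I=\bigl(x(y^n-z^n),\ y(z^n-x^n),\ z(x^n-y^n)\bigr),
$$

has $P=(x^{n-1},y^{n-1},z^{n-1})$ and $Q=(yz,xz,xy)$. We use the alternating sum of coefficients from [S, §4.1]. For $g\in R^3$, put

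$$
\Lambda(g)=\sum\operatorname{sgn}(ijk)\,[P_iQ_j]\,g_k .
$$

The sum runs over the permutations $(i,j,k)$ of $(1,2,3)$, and $[\mu]\,h$ denotes the coefficient of the monomial $\mu$ in $h$.

The image of $Y^{\mathsf T}$ consists of the vectors $AP+BQ$, where $A$ and $B$ are symmetric $3\times3$ matrices over $R$. For $i\ne j$, the only entries of $P$ and $Q$ that divide $P_iQ_j$ are $P_i$ and $Q_j$. By the symmetry of $A$ and $B$,

$$
\Lambda(AP+BQ)=\sum\operatorname{sgn}(ijk)\bigl([Q_j]A_{ki}+[P_i]B_{kj}\bigr)=0 .
$$

On the other hand, $\Lambda(0,0,f_3)=2\neq0$. Theorem B gives $I^{(3)}\not\subseteq I^2$.

This recovers the counterexamples of [DST] and the Fermat family of [HS], including the characteristic 3 cases. Theorem A cannot detect those, since in characteristic 3 the vector $f$ always lies in $\operatorname{im}Y^{\mathsf T}$ [S, §3].
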